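# A short proof of the Panova–Wilson Pfaffian formulas for groves in an annulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panova and Wilson expressed grove partition functions of a graph in an annulus as sums of Pfaffians whose coefficients count cover-inclusive Dyck tilings. Their proof starts from a determinantal formula of Kenyon and Wilson. We give a direct proof that uses only exterior algebra and one elementary bijection. Both the response-matrix Pfaffian and the Green's-function Pfaffian are evaluations of the same coefficient in an exterior algebra. That coefficient is a weighted count of groves, and an induction shows that the tiling numbers cancel all pairings but one.

## 1. The theorem

**Networks.** A finite graph with edge conductances $c_e>0$ is embedded in an annulus. Its *nodes* are vertices $1,\dots,n-1$, in counterclockwise order on the outer boundary, and a vertex $n$ on the inner boundary. Let $N$ be the set of nodes and $I$ the set of other vertices.

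Fix a *zipper*: a simple curve that starts on the outer boundary between $n-1$ and $1$, ends on the inner boundary, avoids the vertices, and is transverse to the edges. For an oriented edge or path $\gamma$, let $\omega(\gamma)$ be its net number of counterclockwise crossings of the zipper. The line-bundle Laplacian is
$$(\Delta(z)g)(v)=\sum_{e:\,v\to w}c_e\big(g(v)-z^{-\omega(e)}g(w)\big).$$
Let $\Delta_0(z)$ be $\Delta(z)$ with row and column $n$ deleted. The response matrix and the Green's function are
$$L(z)=-\Delta_{NN}(z)+\Delta_{NI}(z)\Delta_{II}(z)^{-1}\Delta_{IN}(z),\qquad G(z)=\Delta_0(z)^{-1}.$$
For a matrix $A(z)$, we write $A$ and $A'$ for its value and derivative at $z=1$. The matrices $\Delta,L,G$ are symmetric, and $\Delta',L',G'$ are antisymmetric.

**Groves.** A *partial pairing* $\tau$ divides the nodes into pairs, a set $S$ of singletons, and a set $T$ of internalized nodes. A *grove of type $\tau$* is a spanning forest with one tree containing each pair, one tree containing each singleton, and no other trees. Internalized nodes may lie in any tree. A forest $F$ has weight $c(F)=\prod_{e\in F}c_e$, and $Z[\tau]$ is the total weight of groves of type $\tau$. Put $Z_0=Z[1|2|\cdots|n]$, and let $Z_{\rm tree}$ be the total weight of spanning trees.

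Fix $\tau$ in which $n$ is paired, say with $f$. Let $P$ be the set of paired nodes other than $n$. List it counterclockwise, starting just after $f$:
$$p_1,\ \dots,\ p_{2k},\ p_{2k+1}=f.$$
As in [PW], we assume that $\tau$ can be drawn in the annulus, so that it matches $p_1,\dots,p_{2k}$ without crossings. Let $\lambda$ be the Dyck path of this matching. It has an up step $\mathsf U$ at the first member of each pair and a down step $\mathsf D$ at the second.

**Tilings.** Regard paths as height functions. If $\lambda\le\mu$, the *cells* of $\lambda/\mu$ are the integer points $(x,y)$ with $x+y$ odd and $\lambda(x)<y<\mu(x)$. They are the centres of the boxes between the two paths. *Column $x$* is the set of cells with first coordinate $x$.

A *Dyck tile* is the vertex set of a translated Dyck path, possibly a single cell. A partition of the cells into Dyck tiles is *cover-inclusive* if, whenever one tile lies above another in some column, the lower tile meets every column that the upper tile meets. Let $d(\lambda,\mu)$ be the number of these tilings. Put $d(\lambda,\mu)=0$ for every path $\mu$ that is not weakly above $\lambda$.

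**Matrices.** For a Dyck path $\mu$ of length $2k$, let $u_x$ be $1$ if its $x$th step is $\mathsf U$ and $0$ if it is $\mathsf D$. Set $u_{2k+1}=0$, and define
$$\varepsilon_{p_x}=u_x-\mathbf 1_{p_x>f},\qquad \varepsilon_i=0\quad(i\notin P).$$
Form two words in plain letters $i$ and dotted letters $i^\bullet$ by reading the nodes in increasing order and writing:

| | $i\in P$ | $i\in S$ | $i\in T$ | $i=n$ |
|---|---|---|---|---|
| $L$-word | $i$ | nothing | $i^\bullet\,i$ | $n^\bullet$ |
| $G$-word | $i$ | $i\,i^\bullet$ | nothing | $n^\bullet$ |

For $A\in\{L,G\}$, let $M^A_\mu$ be the antisymmetric matrix indexed by the letters of the $A$-word, with entries
$$M(i,j)=(\varepsilon_i-\varepsilon_j)A_{ij}-A'_{ij},\qquad M(i,j^\bullet)=A_{ij},\qquad M(i^\bullet,j^\bullet)=0,$$
where $G_{in}$ is read as $1$. These are the matrices of [PW]. Their symbols $\oplus,\bigcirc,\ominus$ are our plain letters with $\varepsilon=1,0,-1$, and their $\odot$ is our dot.

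**Theorem** (Panova–Wilson [PW, Theorem 1.1]). *Summing over Dyck paths $\mu$ of length $2k$,*
$$\frac{Z[\tau]}{Z_0}=\sum_\mu d(\lambda,\mu)\operatorname{Pf}M^L_\mu,\qquad\quad \frac{Z[\tau]}{Z_{\rm tree}}=\sum_\mu d(\lambda,\mu)\operatorname{Pf}M^G_\mu.$$

Each formula is asserted whenever its denominator is nonzero, which is when the inverse defining $L$ or $G$ exists at $z=1$.

## 2. Earlier work and what is new

The only earlier proof I know is that of [PW]. Its input is a formula of Kenyon and Wilson [KW2], which gives each ratio as the limit, as $z\to1$, of a sum of determinants divided by $(1-z^2)^k$. That formula rests on:

- the line-bundle matrix-tree theorem [Fo, Ke], extended to cycle-rooted groves;
- the inversion of a $z$-dependent annular matrix, building on the Dyck tiling inversion theorem [KW1] (see also [SZ]);
- a proof that higher derivatives in $z$ drop out of the limit.

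Panova and Wilson then prove an identity writing a Pfaffian as a sum of determinants, with signs given by the cycle lemma. They use it to resum the Kenyon–Wilson formula, and they pass to the limit.

**What is new here is the proof, which uses none of these results.** It involves no sum of determinants, cycle-rooted groves, cycle lemma or limit. The main idea is to replace the parallel transport $z^{\omega}$ by a unipotent $2\times2$ matrix. Cycles then have weight exactly zero, and $L'$ and $G'$ appear as blocks of a Schur complement and of an inverse. Each Pfaffian becomes a sum over groves with one linear factor per pair (Section 4). Those factors can be removed one at a time (Section 5). The forest expansion and the one fact needed about tilings are both proved in full.

Several ideas are borrowed. Expanding in forests by exterior algebra is standard [A, CJSSS]. Laplacians with $\mathrm{SL}_2$ connections are due to Kenyon [Ke], and unipotent monodromy was used for double dimers by Dubédat [D]. Related grove expansions of Pfaffians are deduced from determinant formulas in [PW, §3.2] and, for the disc, in [Ko, §3]. I claim no novelty for Lemma 4. Recurrences of this kind appear in [Fa, §3.2] and [KKP], and the insertion of peaks into tilings appears in [KMPW].

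## 3. Exterior algebra

We work in a real exterior algebra. Linear forms in the generators anticommute, and elements of even degree commute with everything. Write $\int X$ for the coefficient in $X$ of a fixed ordered product of all the generators. For an antisymmetric matrix $K$ and a column $\phi$ of generators, put $K[\phi]=\frac12\phi^{\mathsf T}K\phi$. By the definition of the Pfaffian, the top-degree term of $e^{K[\phi]}$ is $(\operatorname{Pf}K)\,\phi_1\phi_2\cdots$. We use three standard rules.

**(R1)** In a product containing a linear form $\ell$ as a factor, we may impose $\ell=0$ in the other factors, since $\ell^2=0$.

**(R2)** A linear substitution of determinant $1$ preserves $\int$. One such substitution completes the square: if $\phi=(\alpha,\beta)$ and the block $K_{22}$ is invertible, then $\beta\mapsto\beta-K_{22}^{-1}K_{21}\alpha$ turns $K[\phi]$ into
$$(K_{11}-K_{12}K_{22}^{-1}K_{21})[\alpha]+K_{22}[\beta].$$

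**(R3)** (Wick's formula.) For invertible $K$, define a bilinear form on linear forms by $\langle\phi_a,\phi_b\rangle=-(K^{-1})_{ab}$. Then, for linear forms $\chi_1,\dots,\chi_{2h}$,
$$\int\chi_1\cdots\chi_{2h}\,e^{K[\phi]}=\operatorname{Pf}\big(\langle\chi_s,\chi_t\rangle\big)\int e^{K[\phi]}.$$

To obtain (R3), adjoin generators $\theta_1,\dots,\theta_{2h}$ and take the top coefficient of $\exp(K[\phi]+\sum_s\theta_s\chi_s)$. Direct expansion gives $(-1)^h$ times the left side. Completing the square in $\phi$ gives $(-1)^h$ times the right side.

## 4. One integral, evaluated three ways

Take two generators $\eta_v,\xi_v$ for each vertex $v$, with $\int\prod_v\eta_v\xi_v=1$. For an edge $e$ from $v$ to $w$, put
$$q_e=\big(\eta_v-\eta_w+\omega(e)\xi_v\big)(\xi_v-\xi_w)=(\eta_v-\eta_w)(\xi_v-\xi_w)-\omega(e)\xi_v\xi_w. \tag{1}$$
This does not depend on the orientation of $e$. Let $Q=\sum_ec_eq_e$, summed over unoriented edges.

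Fix $\mu$, and put $\chi_i=\eta_i-\varepsilon_i\xi_i$ and $\chi_{i^\bullet}=\xi_i$. Let $X_\mu$ be the product of the $\chi_s$ along the $G$-word, and define $\Phi_\mu$ by
$$X_\mu=\Big(\prod_{i\in P}\chi_i\Big)\,\xi_n\prod_{i\in S}\eta_i\xi_i,\qquad\quad \Phi_\mu=\int X_\mu\,e^Q.$$
Products over $P$ are taken in increasing order.

### 4.1 As a sum over groves

A *diagram* $\sigma$ on $\{1,\dots,2k+1\}$ consists of a free point $r$ and a matching of the other points that is noncrossing in the order
$$r+1,\ \dots,\ 2k+1,\ 1,\ \dots,\ r-1.$$
Write each pair as $(x,y)$, with $x$ before $y$ in this order. The diagram stands for the partial pairing that pairs $p_r$ with $n$ and each such $p_x$ with $p_y$, and has the same $S$ and $T$ as $\tau$. Thus $\tau$ is the diagram $\sigma_\lambda$ with free point $2k+1$ and the matching of $\lambda$. Put
$$W(\mu,\sigma)=\prod_{(x,y)\in\sigma}\big(u_x-u_y+\mathbf 1_{x>y}\big).$$

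**Lemma 1.** *We have $\Phi_\mu=\sum_\sigma W(\mu,\sigma)Z[\sigma]$. Moreover,*
$$\int\Big(\prod_{i\in N}\eta_i\xi_i\Big)e^Q=Z_0,\qquad\int\eta_n\xi_n\,e^Q=Z_{\rm tree}. \tag{2}$$

*Proof.* Write $q_F=\prod_{e\in F}q_e$. If $F$ contains a cycle then $q_F=0$, because the factors $\xi_v-\xi_w$ around the cycle sum to zero. Since $q_e^2=0$,
$$e^Q=\prod_e(1+c_eq_e)=\sum_{\text{spanning forests }F}c(F)\,q_F.$$
Let $X$ be a product of linear forms, each involving a single vertex. A tree of $F$ with $m$ vertices has $2m$ generators, and its edges supply degree $2m-2$. Hence $\int Xq_F=0$ unless every tree of $F$ carries exactly two factors of $X$.

For an edge $e$ joining $v$ and $w$, (R1) gives $\eta_v\xi_vq_e=\eta_v\xi_v\eta_w\xi_w$. Growing a tree $H$ edge by edge from any vertex $a$, we get
$$\eta_a\xi_a\,q_H=\prod_{v\in H}\eta_v\xi_v. \tag{3}$$
These observations prove (2).

For $X=X_\mu$, the contributing forests are groves that pair up $P\cup\{n\}$, with singletons $S$ and internalized nodes $T$. Let $F$ be one of them, with $n$ joined to $p_r$. Cutting the annulus along the path from $p_r$ to $n$ leaves a disc. The paths joining the other pairs are disjoint in this disc, so the type of $F$ is a diagram $\sigma$. For $(x,y)\in\sigma$, the path from $p_x$ to $p_y$ is homotopic in the disc to the counterclockwise boundary arc between them. It therefore has $\omega=\mathbf 1_{p_x>p_y}$.

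Rotating the $2k+1$ factors of $\prod_{i\in P}\chi_i$ cyclically costs no sign. Neither does pulling out two adjacent factors. Rotate $\chi_{p_r}$ to the end and pull out the pairs of $\sigma$, innermost first:
$$X_\mu=\prod_{(x,y)\in\sigma}(\chi_{p_x}\chi_{p_y})\cdot(\chi_{p_r}\xi_n)\cdot\prod_{i\in S}\eta_i\xi_i.$$

If $\gamma$ is a path in $F$ from $a$ to $b$, then by (R1) and (1) the factor $q_F$ lets us impose $\xi_b=\xi_a$ and $\eta_b=\eta_a+\omega(\gamma)\xi_a$. This turns $\chi_{p_r}\xi_n$ into $\eta_{p_r}\xi_{p_r}$, and it turns $\chi_a\chi_b$ into
$$\big(\varepsilon_a-\varepsilon_b+\omega(\gamma)\big)\,\eta_a\xi_a.$$
So (3) gives
$$\int X_\mu q_F=\prod_{(x,y)\in\sigma}\big(\varepsilon_{p_x}-\varepsilon_{p_y}+\mathbf 1_{p_x>p_y}\big).$$
The list $p_1,\dots,p_{2k+1}$ consists of its elements greater than $f$, in increasing order, followed by the others, in increasing order. Hence
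$$\mathbf 1_{p_x>p_y}-\mathbf 1_{p_x>f}+\mathbf 1_{p_y>f}=\mathbf 1_{x>y},$$
and the product equals $W(\mu,\sigma)$. ∎

### 4.2 As two Pfaffians

For a matrix $A(z)$, put
$$\widetilde A=\begin{pmatrix}A&A'\\0&A\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\widehat A=J\widetilde A.$$
If $A$ is symmetric and $A'$ is antisymmetric, then $\widehat A$ is antisymmetric and
$$\widehat A[\eta,\xi]=\eta^{\mathsf T}A\xi-\tfrac12\xi^{\mathsf T}A'\xi.$$
Since $\Delta'_{vw}=\sum_{e:\,v\to w}c_e\omega(e)$, formula (1) says that $Q=\widehat\Delta[\eta,\xi]$.

By the Leibniz rule, the map $A(z)\mapsto\widetilde A$ respects sums, products and inverses. Therefore the Schur complement of $\widehat\Delta$ onto the node generators is $-\widehat L$, and
$$-\big(\widehat{\Delta_0}\big)^{-1}=\widetilde GJ=\begin{pmatrix}-G'&G\\-G&0\end{pmatrix}. \tag{4}$$

**Lemma 2.** $\Phi_\mu=Z_{\rm tree}\operatorname{Pf}M^G_\mu$.

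*Proof.* Substitute $\eta_v\mapsto\eta_v+\eta_n$ for all $v\ne n$. This removes $\eta_n$ from $Q$, which involves only differences of the $\eta$'s. It adds $\eta_n$ to each plain $\chi_i$.

Because $X_\mu$ has the factor $\xi_n$, (R1) lets us set $\xi_n=0$ in the exponent and then add $\eta_n\xi_n$ to it. The exponent becomes
$$Q_*=\widehat{\Delta_0}[\eta,\xi]+\eta_n\xi_n.$$
By (2), $\int e^{Q_*}=\int\eta_n\xi_ne^Q=Z_{\rm tree}$.

Now apply (R3). We have $\langle\eta_n,\xi_n\rangle=1$, these two generators are orthogonal to all the others, and the remaining values of the form are given by (4). Thus, for $i,j\ne n$,
$$\langle\chi_i+\eta_n,\ \chi_j+\eta_n\rangle=(\varepsilon_i-\varepsilon_j)G_{ij}-G'_{ij},$$
$$\langle\chi_i+\eta_n,\ \xi_j\rangle=G_{ij},\qquad\langle\chi_i+\eta_n,\ \xi_n\rangle=1,$$
and any two $\xi$'s are orthogonal. These are the entries of $M^G_\mu$. ∎

**Lemma 3.** $\Phi_\mu=Z_0\operatorname{Pf}M^L_\mu$.

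*Proof.* Complete the square in the generators of $I$. For every $X$ involving only node generators, this gives
$$\int Xe^Q=C\int_NX\,e^{-\widehat L[\eta,\xi]},$$
where $\int_N$ takes the coefficient of $\prod_{i\in N}\eta_i\xi_i$ and $C$ does not depend on $X$. By (2), $C=Z_0$.

Take $X=X_\mu$ and substitute $\eta_i\mapsto\eta_i+\varepsilon_i\xi_i$. Then $X_\mu$ becomes the monomial
$$Y=\Big(\prod_{i\in P}\eta_i\Big)\xi_n\prod_{i\in S}\eta_i\xi_i,$$
and $\widehat L[\eta,\xi]$ becomes
$$\sum_{i,j}L_{ij}\,\xi_i(-\eta_j)+\frac12\sum_{i,j}\big((\varepsilon_i-\varepsilon_j)L_{ij}-L'_{ij}\big)\xi_i\xi_j. \tag{5}$$
By (R1), we may set the generators occurring in $Y$ to zero in (5). Name the remaining ones by the letters of the $L$-word:
$$\theta_i=\xi_i\quad(i\in P\cup T),\qquad\theta_{i^\bullet}=-\eta_i\quad(i\in T\cup\{n\}).$$
Then (5) is $M^L_\mu[\theta]$. The $L$-word has length $2h$, where $h=k+1+|T|$, so
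$$\Phi_\mu=Z_0\,(-1)^h\operatorname{Pf}M^L_\mu\int_NY\prod_s\theta_s,$$
with the product taken along the $L$-word.

In the last integral, each $i\in T$ contributes $\theta_{i^\bullet}\theta_i=-\eta_i\xi_i$. Moving each of the other $2k+2$ factors $\theta_s$ to just after the factor of $Y$ at the same node costs $(-1)^{\binom{2k+2}{2}}=(-1)^{k+1}$ in total. This produces $\eta_i\xi_i$ for $i\in P$, and $\xi_n(-\eta_n)=\eta_n\xi_n$. The integral is therefore $(-1)^h$. ∎

## 5. Summing against Dyck tilings

Fix $x$ with $1\le x\le 2k-1$. For a Dyck path $\nu$ of length $2k-2$, let $\nu^\wedge$ and $\nu^\vee$ be the paths obtained by inserting $\mathsf{UD}$ and $\mathsf{DU}$, respectively, as steps $x$ and $x+1$. A path or tile has a *peak at $x$* if it steps up into column $x$ and down out of it.

**Lemma 4.** *For Dyck paths $\lambda$ and $\nu$ of lengths $2k$ and $2k-2$,*
$$d(\lambda,\nu^\wedge)-d(\lambda,\nu^\vee)=\begin{cases}d(\kappa,\nu)&\text{if }\lambda=\kappa^\wedge,\\0&\text{if $\lambda$ has no peak at }x.\end{cases}$$

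*Proof.* Assume $\lambda\le\nu^\wedge$, since otherwise every term is zero. The cover-inclusive tilings of $\lambda/\nu^\wedge$ in which the top cell of column $x$ is a tile by itself correspond, by deleting that cell, to those of $\lambda/\nu^\vee$. The left side thus counts the remaining cover-inclusive tilings of $\lambda/\nu^\wedge$. Call these *special*.

We claim that, given a special tiling, $\lambda$ and all tiles meeting column $x$ have peaks at $x$. If the column is empty, then $\lambda$ touches the peak of $\nu^\wedge$ from below, and the claim is clear.

Otherwise, consider the top cell of the column. Its tile has more than one cell, and there is no cell diagonally above it. A Dyck path of positive length rises from both of its ends, so the top cell is not an end of its tile and must be a peak. By cover-inclusion, every tile meeting column $x$ then meets both columns $x\pm1$. Now descend the column. If $(x,y+2)$ is a peak, its tile occupies $(x\pm1,y+1)$. The tile of $(x,y)$ must then use $(x\pm1,y-1)$, so $(x,y)$ is also a peak. For the bottom cell $(x,\lambda(x)+1)$, this shows that $(x\pm1,\lambda(x))$ are cells. Hence $\lambda$ has a peak at $x$, which proves the claim.

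So there are no special tilings unless $\lambda=\kappa^\wedge$. In that case columns $x-1,x,x+1$ have equally many cells, so the three-cell peaks of a special tiling fill them. Contract each of these peaks to its left cell, and shift everything on their right two units to the left. The result is a Dyck tiling of $\kappa/\nu$. The inverse operation inserts $\mathsf{UD}$ at every cell of column $x-1$. Both operations preserve cover-inclusion, because each of the three columns meets the same tiles, in the same order, as the single column that replaces them. Hence there are $d(\kappa,\nu)$ special tilings. ∎

**Lemma 5.** *For every Dyck path $\lambda$ of length $2k$ and every diagram $\sigma$ on $2k+1$ points,*
$$\sum_\mu d(\lambda,\mu)\,W(\mu,\sigma)=\mathbf 1_{\sigma=\sigma_\lambda}.$$

*Proof.* We use induction on $k$. For $k=0$, both sides are $1$. For $k\ge1$, choose an innermost pair of $\sigma$. It joins cyclically consecutive points.

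Suppose this pair contains $2k+1$, so that $\sigma\ne\sigma_\lambda$. Its factor in $W(\mu,\sigma)$ is
$$u_{2k}-u_{2k+1}\qquad\text{or}\qquad u_{2k+1}-u_1+1.$$
Both vanish, because every Dyck path ends with $\mathsf D$ and starts with $\mathsf U$.

Otherwise the pair is $(x,x+1)$ with $x\le2k-1$. Delete it and renumber the points to get a diagram $\sigma^-$. The factor $u_x-u_{x+1}$ is $1$ if $\mu$ has the form $\nu^\wedge$, is $-1$ if $\mu$ has the form $\nu^\vee$, and is $0$ otherwise. In the first two cases $\nu$ is a Dyck path, and the other factors multiply to $W(\nu,\sigma^-)$. So the sum equals
$$\sum_\nu\big(d(\lambda,\nu^\wedge)-d(\lambda,\nu^\vee)\big)\,W(\nu,\sigma^-).$$
Here $\nu$ ranges over all Dyck paths of length $2k-2$, since $d(\lambda,\nu^\vee)=0$ when $\nu^\vee$ is not a Dyck path.

By Lemma 4 and induction, this sum is $1$ if $\lambda=\kappa^\wedge$ and $\sigma^-=\sigma_\kappa$ for some $\kappa$, and is $0$ otherwise. That condition says exactly that $\sigma=\sigma_\lambda$. ∎

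**Proof of the Theorem.** By Lemmas 1 and 5,
$$\sum_\mu d(\lambda,\mu)\,\Phi_\mu=\sum_\sigma Z[\sigma]\sum_\mu d(\lambda,\mu)\,W(\mu,\sigma)=Z[\sigma_\lambda]=Z[\tau].$$
Substituting Lemma 3 for $\Phi_\mu$ gives the first formula, and substituting Lemma 2 gives the second. ∎
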